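# Small noise limits of order-based diffusions: a selection criterion, the three-particle classification, and non-convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jourdain and Reygner found the small noise limit of Brownian particles with order-dependent drifts in three cases: two particles, rank-based drifts, and drifts satisfying a strong stability condition. We prove a convergence criterion for any number of particles that contains their stability theorem and also covers random splitting into clusters. We then solve the three-particle problem for all nondegenerate drifts and all initial conditions. For any number of particles started together, we treat all local, momentum-conserving interactions. Finally, we disprove three conjectures of Jourdain and Reygner. In particular, for every $n\ge3$ the limit fails to exist on a nonempty open set of drifts, and when it exists it need not be Markov.

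## 1. Introduction

Let $b:\mathbb R^n\to\mathbb R^n$ be bounded, measurable and constant on each chamber $\{x_{\sigma(1)}<\dots<x_{\sigma(n)}\}$. The order-based diffusion is the unique strong solution of
$$X^\epsilon_t=x^0+\int_0^t b(X^\epsilon_s)\,ds+\sqrt{2\epsilon}\,W_t .$$
It spends zero time outside the chambers. Let $F_0=\mathbb R(1,\dots,1)$, let $\Pi$ be the orthogonal projection onto $F_0^\perp$, and put $X=X^1$ and $Z=\Pi X$. By Brownian scaling,
$$X^\epsilon\text{ started at }x^0\text{ has the law of }(\epsilon X_{t/\epsilon})_{t\ge0}\text{ with }X_0=x^0/\epsilon. \tag{1}$$
Convergence of paths is locally uniform in time.

### 1.1 Previous results

Jourdain and Reygner [15] determined the limit as $\epsilon\to0$ for $n=2$ and for rank-based drifts. For general $b$ and $x^0\in F_0$ they proved two results [15, Propositions 4.1 and 4.5].

- If $z\cdot b(z)\le0$ on $F_0^\perp$ (their condition SC), then $\Pi X^\epsilon\to0$.
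- If $z\cdot b(z)\le-c|z|$ on $F_0^\perp$ for some $c>0$ (SSC), then $Z$ has an invariant law $\mu$, and $X^\epsilon_t\to x^0+t\int b\,d\mu$.

Excluding degenerate drifts, they conjectured the following [15, §5].

- **(C1)** The fractions of time spent in the chambers converge, and the limit initially moves with a constant, possibly random, velocity.
- **(C2)** If in some ordering all gaps increase, then the limit selects only such orderings.
- **(C3)** The limit is a Markov process.

To my knowledge these remain the best results on this model.

For general bounded drifts, limit points are Filippov solutions [4]. Selection theorems are known for a single hyperplane of discontinuity [18] and for certain $C^1$ potentials with one singular point [8]. Non-selection is known for specially constructed multiscale fields [5, 13]; those of [13] are time-dependent in dimension two, or autonomous in dimension at least three. A non-Markov limit for a different system appears in [7]. Convergence along geometric subsequences for spiralling singularities, under deterministic regularization, is studied in [9].

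Our criterion uses the induced-chain idea of Malyshev and Menshikov (see [10]) and the fluid-limit method [6]. Related recurrence criteria, for reflected Brownian motions and for birth-and-death processes, are in [3] and [14].

### 1.2 A criterion for every $n$

To allow induction, we call a *system* any finite set of linear hyperplanes of $\mathbb R^n$, together with a drift that is constant on each chamber. The hyperplanes partition the space into relatively open cones, the *faces*. The minimal face $F_0$ is their intersection, and $\Pi$ projects onto $F_0^\perp$. For particles, a face is an ordered partition into clusters.

A nonnegative path functional $Y$ is *linearly tight* if the laws of $Y/(1+|\Pi x|)$ under $P_x$, $x\in\mathbb R^n$, are tight. A system is

- *cohesive* if $E_x\inf\{t:|Z_t|\le R\}\le C|\Pi x|$ for some $R,C$ and all $x$;
- *dispersive* if $\sup_t(ct-|Z_t|)^+$ is linearly tight for some $c>0$.

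For a cohesive system, $Z$ has an invariant law $\mu$, and the *velocity* $v=\int b\,d\mu$ lies in $F_0$ (Lemma 5).

The *star* $\mathrm{St}(F)$ of a face $F$ is the open cone of points that lie strictly on the same side as $F$ of every hyperplane not containing $F$. The *local system* at $F$ keeps only the hyperplanes containing $F$, and its drift equals $b$ on $\mathrm{St}(F)$. Its minimal face is $\operatorname{span}F$, and we write $\Pi_F$ for its projection.

We call $F$ cohesive or dispersive if its local system is. In the first case $v_F$ denotes the velocity of the local system. Chambers are cohesive, with $v_F=b|_F$. An **exit** is a cohesive face $F\ne F_0$ with $v_F\in F$.

A Lipschitz path $x$ is *admissible* if, for almost every $t$ such that $x(t)$ lies in a face $F\ne F_0$:

1. $\dot x(t)$ is a convex combination of the drifts of the chambers adjacent to $F$;
2. $F$ is not dispersive;
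3. $\dot x(t)=v_F$ if $F$ is cohesive.

For an exit $F$, let $N_\delta(F)$ be the set of $x\notin F_0$ with $\big|\Pi x/|\Pi x|-\Pi v_F/|\Pi v_F|\big|<\delta$. Let $N_\delta$ be the union over all exits. Our hypothesis is:

**(H)** For each $\delta>0$ there is $T$ such that every admissible path with $|\Pi x(0)|=1$ meets $F_0\cup N_\delta$ by time $T$.

**Theorem 1.** *Assume (H). From every starting point, $V=\lim_{t\to\infty}X_t/t$ exists almost surely, and for every $\eta>0$,*
$$D_\eta:=\sup_{t\ge0}\big(|X_t-X_0-Vt|-\eta t\big)\quad\text{is linearly tight.}\tag{2}$$
*For $x^0\in F_0$, $X^\epsilon$ converges in law to $x^0+Vt$, with $V$ distributed as under $P_0$. Moreover:*

*(a) If there is no exit, the system is cohesive, $V=v$, and the convergence holds in $L^p$ for every $p<\infty$.*

*(b) If there is an exit, the system is dispersive, and the support of the law of $V$ is exactly $\{v_F:F\text{ an exit}\}$.*

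Under SSC, property 1 gives $\frac d{dt}|\Pi x|\le-c$ off $F_0$, and there is no exit. So (a) contains [15, Proposition 4.5]. The theorem can be applied recursively, because its conclusion for local systems determines the admissible paths of larger systems.

### 1.3 Three particles

For $n=3$, the plane $F_0^\perp$ is cut by six *walls* $\mathbb R_{>0}e_j$, $j\in\mathbb Z/6$. Here $e_j$ is the unit vector of angle $j\pi/3$, so $e_{j-1}+e_{j+1}=e_j$. On the chamber $\mathcal C_j$ between walls $j$ and $j+1$, write $\beta=\Pi b$ as
$$\beta_j=p_je_j+q_je_{j+1}.$$
Up to the factor $\sqrt{3/2}$, the numbers $p_j,q_j$ are the drifts of the two gaps between neighbouring particles.

Wall $j$ is *attracting* if $p_{j-1},q_j<0$, and *repelling* if $p_{j-1},q_j>0$. On an attracting wall, exactly one convex combination of the two adjacent values of $b$ is tangent to the wall. We call it the *sliding velocity*. Its projection is $\nu_je_j$, where
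$$\nu_j=\frac{|p_{j-1}|\,p_j+|q_j|\,q_{j-1}-p_{j-1}q_j}{|p_{j-1}|+|q_j|}.$$

The drift is *rotating* if $p_j<0<q_j$ for all $j$, or if $q_j<0<p_j$ for all $j$. Put $\lambda=\prod_j|q_j/p_j|$ in the first case and $\lambda=\prod_j|p_j/q_j|$ in the second. The drift is *expanding* if it is rotating and $\lambda>1$.

Call $b$ *nondegenerate* if all $p_j,q_j\neq0$, if $\nu_j\ne0$ on attracting walls, and if $\lambda\ne1$ when $b$ is rotating. These drifts form an open set of full measure.

**Theorem 2.** *Let $n=3$ and let $b$ be nondegenerate. The exits are the chambers with $p_j,q_j>0$ and the attracting walls with $\nu_j>0$; for such a wall, $v_F$ is the sliding velocity. In (a)–(c), let $x^0\in F_0$.*

*(a) If there is no exit and $b$ is not expanding, then $X^\epsilon\to x^0+vt$ with $v=\int b\,d\mu\in F_0$.*

*(b) If there is an exit, then $X^\epsilon\to x^0+Vt$ in law. The support of the law of $V$ is exactly the set of exit velocities.*

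*(c) If $b$ is expanding, the solutions of $\dot\xi=b(\xi)$, $\xi(0)=0$, that leave $F_0$ at once are spirals $\xi_\phi$, indexed by $\phi\in\mathbb T=\mathbb R/(\log\lambda)\mathbb Z$. There is a $\mathbb T$-valued random variable $\Theta_\infty$ such that*
$$X^{\epsilon_k}\to x^0+\xi_{\Theta_\infty+\phi}\ \text{ in law, whenever }\epsilon_k\to0\text{ and }\log\epsilon_k\to\phi\text{ in }\mathbb T.$$
*For all expanding $b$ outside a relatively closed Lebesgue-null set, $X^\epsilon$ does not converge in law as $\epsilon\to0$.*

*(d) If $x^0\notin F_0$, then $X^\epsilon$ converges in law. Until the first triple collision, if there is one, the limit follows the admissible path from $x^0$. This path is unique unless $x^0$ is on a repelling wall $j$; in that case the limit enters $\mathcal C_j$ with probability $q_j/(p_{j-1}+q_j)$, and $\mathcal C_{j-1}$ otherwise. After a triple collision the velocity is constant. It equals $v$ in case (a) and is a random exit velocity in case (b).*

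So the condition in (a) is necessary and sufficient for a single cluster to form. It is much weaker than SC. For example, $p_j=-1$, $q_j=3/4$ satisfies (a) and violates SC in all six chambers. Also, for almost every $b$, the limit exists from every initial condition if and only if $b$ is not expanding.

**Theorem 3.** *Conjectures (C1)–(C3) are false.*

*(i) For every $n\ge3$ there is a nonempty open set of drifts for which, with $x^0=0$, the law of $X^\epsilon_t$ converges for no $t>0$.*

*(ii) There is a nondegenerate three-particle drift with an ordering in which both gaps increase, whose limit from $0$ contains a two-particle cluster with positive probability.*

*(iii) There are a nondegenerate three-particle drift and an initial condition for which the limit exists and is not Markov.*

### 1.4 Local conservative interactions

Let $f$ be a real function on the subsets of $[n]=\{1,\dots,n\}$, with $f(\emptyset)=0$. Give particle $i$ the drift
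$$b_i=f(A\cup\{i\})-f(A),\qquad A=\text{the set of particles to the left of } i.\tag{3}$$
Exchanging two neighbours then changes only their own drifts and preserves the sum of the drifts. Rank-based drifts are the case where $f(A)$ depends only on $|A|$.

For $A\subsetneq B$, put $m(A,B)=(f(B)-f(A))/|B\setminus A|$. A face $F$ corresponds to a chain $\emptyset=A_0\subsetneq\dots\subsetneq A_k=[n]$. Let $g_F$ be the vector equal to $m(A_{l-1},A_l)$ on the cluster $A_l\setminus A_{l-1}$. Call $F$

- *separating* if $m(A_0,A_1)<\dots<m(A_{k-1},A_k)$, that is, if $g_F\in F$;
- *bound* if $m(A_{l-1},B)>m(B,A_l)$ whenever $A_{l-1}\subsetneq B\subsetneq A_l$.

**Theorem 4.** *For every $n$, every $f$ and every $x^0\in F_0$, $X^\epsilon$ converges in law to $x^0+g_Ft$ for a random separating face $F$. If $m(A,B)\ne m(B,C)$ for all $A\subsetneq B\subsetneq C$, then the faces of positive probability are exactly those that are separating and bound.*

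I do not treat degenerate three-particle drifts, decide whether the exceptional set in Theorem 2(c) is empty, or compute the exit probabilities in closed form.

## 2. Proof of Theorem 1

Since the drift is bounded, $Z$ is strong Feller, and its transition density at time 1 has two-sided Gaussian bounds [1].

We use one closure property. Suppose a stopping time $\sigma$ is linearly tight on the event that it is finite. Then so is $\sup_{t\le\sigma}|X_t-X_0|$. By the strong Markov property, so is any linearly tight functional evaluated on the path after $\sigma$.

**Lemma 5.** *For a cohesive system, $Z$ has a unique invariant law $\mu$, the vector $v=\int b\,d\mu$ lies in $F_0$, $X_t/t\to v$ almost surely, and (2) holds with $V=v$.*

*Proof.* By the Gaussian lower bound, the ball $\{|z|\le R\}$ is a small set. It is hit from everywhere, and the mean return time after time 1 is bounded over the ball. These properties imply positive Harris recurrence [17]. The ergodic theorem gives $X_t/t\to v$ from every starting point, and recurrence forces $\Pi v=0$.

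Hence $D_\eta<\infty$ almost surely. For starting points in the ball, the laws of $Z_1$ are dominated by one finite measure, so $D_\eta$ is tight uniformly over these points. For other starting points, apply the closure property to the hitting time of the ball. ∎

**Lemma 6.** *If $\epsilon_k\to0$ and the initial points converge, then the processes $X^{\epsilon_k}$ are tight, and every limit point $x$ is almost surely admissible.*

*Proof.* Each process is a uniformly Lipschitz path plus a vanishing noise. This gives tightness. It also gives property 1, because in $\mathrm{St}(F)$ only the drifts of chambers adjacent to $F$ are used.

Fix $s\ge0$ and a face $F$. Let $Y^k$ solve the local equation at $F$ from time $s$ on, started at $X^{\epsilon_k}_s$ and driven by the same noise. Pass to a joint limit $(x,y)$. By pathwise uniqueness, $x=y$ from time $s$ until $x$ leaves $\mathrm{St}(F)$.

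Suppose $F$ is cohesive. By Lemma 5 and (1), for each $\eta>0$ there is $K$ such that, with probability at least $1-\eta$,
$$|Y^k_{s+t}-X^{\epsilon_k}_s-v_Ft|\le K\big(\epsilon_k+|\Pi_FX^{\epsilon_k}_s|\big)+\eta t\qquad\text{for all }t\ge0.$$
Let $k\to\infty$ and then $\eta\to0$. Almost surely on $\{x(s)\in F\}$, we get $x(s+t)=x(s)+v_Ft$ for small $t>0$.

If $F$ is dispersive, the same argument gives $|\Pi_Fx(s+t)|\ge ct$ for small $t>0$, almost surely on $\{x(s)\in F\}$.

By Fubini's theorem, these statements hold almost surely for almost every $s$. The first gives property 3. The second gives property 2, because a set of reals has only countably many points isolated from the right. ∎

**Step 1: reaching a ball or an exit cone.** Fix $\delta$, and let $T$ be given by (H). We show that, for large $R$, the hitting time of
$$A=\{|\Pi x|\le R\}\cup\overline{N_\delta}$$
has mean at most $2T|\Pi x|$.

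Put $\rho=|\Pi x|$. By translation invariance along $F_0$, we may assume $x=\Pi x$. Let $\sigma$ be the minimum of $T\rho$ and the first time at which $|Z|\le\rho/4$ or $X\in\overline{N_\delta}$.

By Lemma 6, (H) and the portmanteau theorem, the probability that neither event occurs by time $T\rho$ tends to $0$ as $\rho\to\infty$, uniformly in $x/\rho$. Also, $\sup_{t\le T\rho}|Z_t|/\rho$ is bounded in $L^2$ for $\rho\ge1$. So, for large $R$ and $\rho>R$,
$$E_x\big[|Z_\sigma|;\ X_\sigma\notin A\big]\le\rho/2 .$$
Repeat this procedure until a round ends in $A$. Round number $k\ge0$ has mean duration at most $T2^{-k}\rho$, and every round that ends outside $A$ is followed by another. Since $R\,P_x(\text{round }k\text{ takes place})\le2^{-k}\rho$, the procedure stops. Summing the durations proves the claim.

If there is no exit, then $N_\delta=\emptyset$, so the system is cohesive and Lemma 5 applies. In Steps 2 and 3 we assume that there is an exit.

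**Step 2: exits trap the process.** Let $F$ be an exit. We show:

> For each $\eta>0$ there are $\delta,R'$ such that, from any $x\in\overline{N_\delta(F)}$ with $|\Pi x|\ge R'$, the process stays in $\mathrm{St}(F)$ forever with probability at least $1-\eta$.

Choose $a>0$ such that, for all $s>0$, the open ball with centre $sv_F$ and radius $as$ lies in $\mathrm{St}(F)$. Modulo $F_0$, write $x=sv_F+y$ with $s=|\Pi x|/|\Pi v_F|$ and $|y|\le\delta|\Pi x|$. Then $|\Pi_Fx|\le|y|$.

By Lemma 5, the local process $Y$ satisfies
$$|Y_t-(s+t)v_F|\le|y|+D+at/2\qquad\text{for all }t,$$
where $D/(1+|y|)$ is tight. If $\delta$ is small and $R'$ is large, then $|y|+D<as$ with probability at least $1-\eta$. On that event $Y$ never leaves the star, so $X=Y$ forever. This proves the claim.

The same inequality shows that the exit time from the star, when finite, is at most $2(|y|+D)/a$. So it is linearly tight on the event that it is finite.

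**Step 3: repeated attempts.** Take $\eta=1/2$ in Step 2, and take $R\ge R'$ in Step 1. An attempt consists of three stages.

1. Wait until $A$ is hit.
2. If $|Z|\le R$ at that time, wait one more unit of time.
3. If the process now lies in some $\overline{N_\delta(F)}\cap\{|\Pi x|\ge R'\}$, wait until it leaves $\mathrm{St}(F)$. Otherwise end the attempt.

An attempt succeeds if it never ends. By the Gaussian lower bound and Step 2, its conditional probability of success is bounded below. So the number of attempts has geometric tails, uniformly in $x$.

Each finite waiting time above is linearly tight. By the closure property, the time at which stage 3 of the successful attempt begins is linearly tight. From that time on, $X$ coincides with the local process at an exit $F$. Lemma 5 then gives $V=v_F$ and (2).

Each exit has positive probability, by Step 2 and the positivity of the density of $Z_1$. The system is dispersive because
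$$|Z_t|\ge(|\Pi V|-\eta)t-D_\eta-|Z_0|.$$

In both cases, the small noise limit follows from (1) and (2). When it is deterministic, boundedness of the drift upgrades the convergence to $L^p$. ∎

## 3. Proof of Theorem 4

For the drift (3), the function $U(x)=x\cdot b(x)$ extends continuously to $\mathbb R^n$. The vector $g_F$ is the orthogonal projection onto $\operatorname{span}F$ of the drift of any chamber adjacent to $F$. Hence $U(x)=g_F\cdot x$ on $F$, and any convex combination of adjacent drifts that lies in $\operatorname{span}F$ equals $g_F$.

For a Lipschitz path $y$, at almost every time with $y\in F$, we have $\dot y\in\operatorname{span}F$ and $\frac d{dt}U(y)=g_F\cdot\dot y$.

### Convergence for every $f$

We use a Lyapunov argument familiar from stochastic approximation [2]. Put $Y(s)=e^{-s}X_{e^s}$ and $\Phi(y)=U(y)-|y|^2/2$. Fix a sample path with $W_t=o(t)$.

Then $Y$ is bounded for $s\ge0$, and the shifts $Y(s_k+\cdot)$ with $s_k\to\infty$ are relatively compact. Any limit $y$ is Lipschitz, and almost everywhere $\dot y+y$ is a convex combination of the drifts adjacent to $y$. Therefore, almost everywhere on $\{y\in F\}$,
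$$\dot y=g_F-y,\qquad \tfrac d{ds}\Phi(y)=|\dot y|^2 .$$
So $\Phi(y)$ is nondecreasing. It is constant only if $y$ is a constant belonging to the finite set $Q=\{g_F:g_F\in F\}$.

Suppose $\Phi(Y(s))$ does not converge. Choose $c'<c$ strictly between its lower and upper limits, with $c\notin\Phi(Q)$. There are intervals $[s_k,t_k]$, with $s_k\to\infty$, on which $\Phi(Y)$ goes from $c$ to $c'$ without exceeding $c$. Along a subsequence, $Y(s_k+\cdot)\to y$.

Monotonicity of $\Phi(y)$ forces $t_k-s_k\to\infty$, and then $\Phi(y)\equiv c$. This contradicts $c\notin\Phi(Q)$.

So $\Phi(Y)$ converges, and all limit points of $Y$ lie in $Q$. The set of limit points is connected, so $X_t/t$ converges to a point of $Q$. Now apply (1).

### The support

The hypothesis on $m$ implies
$$g_{F'}\ne g_F\quad\text{whenever }F'\subset\overline F\text{ and }F'\ne F.\tag{4}$$
Indeed, $F'$ merges two adjacent clusters on which $g_F$ takes different values.

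Both (4) and the existence of a continuous potential pass to local systems. We prove the following by induction on $\operatorname{codim}F_0$, the case of codimension $0$ being trivial.

> A system with a continuous potential $U$ and property (4) satisfies (H). It is cohesive if $U<0$ on $F_0^\perp\setminus\{0\}$, and dispersive otherwise.

Restricting to $F_0^\perp$, assume $F_0=\{0\}$. By (4), $g_F\in\overline F$ implies $g_F\in F$: if $g_F\in F'\subset\overline F$, then $g_{F'}=g_F$.

By induction, each face $F\ne\{0\}$ is either dispersive or cohesive with $v_F=g_F$. So, away from $0$, an admissible path satisfies $\dot z=g_F$ almost everywhere, where $F\ni z$ is cohesive. Put $u=z/|z|$ and $\Lambda(z)=|z|e^{-KU(u)}$. Then
$$\tfrac d{dt}\Lambda(z)=e^{-KU(u)}\Big[g_F\cdot u-K\big(|g_F|^2-(g_F\cdot u)^2\big)\Big].$$

Consider the compact set of unit vectors $u\in\overline F\setminus N_\delta$. Where the coefficient of $K$ vanishes, $g_F=cu$ for some real $c$. If $c\ge0$, then $g_F\in F$, so $F$ is an exit and $u\in N_\delta$, which is excluded. Thus $g_F\cdot u<0$ at these points.

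By compactness, for large $K$ the bracket is bounded above by a negative constant. Since $\Lambda\ge0$, this proves (H).

If $U<0$ away from $0$, there is no exit, because an exit satisfies $U(g_F)=|g_F|^2>0$. Theorem 1(a) applies.

Otherwise, let $c\ge0$ be the maximum of $U$ on the unit sphere, attained at a point $u$ of a face $F$. The Lagrange condition on $F$ gives $g_F=cu$. By (4), $c>0$; in particular this maximum can never equal $0$.

Let $U_F$ be the local potential. For $y\perp F$ and small $t>0$,
$$c+tU_F(y)=U(u+ty)\le c|u+ty|=c+O(t^2).$$
So $U_F\le0$ on $F^\perp$. The maximum of $U_F$ on the unit sphere of $F^\perp$ cannot be $0$, so $U_F<0$ on that sphere. By induction $F$ is cohesive. Hence $F$ is an exit, and Theorem 1(b) completes the induction.

It remains to identify the cohesive faces. The closed local chambers in $F^\perp$ are generated by vectors $y_B$, where $A_{l-1}\subsetneq B\subsetneq A_l$. The vector $y_B$ equals $-1/|B\setminus A_{l-1}|$ on $B\setminus A_{l-1}$, equals $1/|A_l\setminus B|$ on $A_l\setminus B$, and vanishes elsewhere. We have
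$$U_F(y_B)=m(B,A_l)-m(A_{l-1},B).$$
So a face, including $F_0$, is cohesive exactly when it is bound. Theorem 1 concludes the proof. ∎

## 4. Three particles: Theorem 2(a), (b), (d) and Theorem 3(ii), (iii)

### Admissible paths

The local system at a wall has a one-dimensional projection with nonzero drifts, so it satisfies (H). By Theorem 1, an attracting wall is cohesive, necessarily with the sliding velocity, and every other wall is dispersive. This identifies the exits.

Until it reaches $F_0$, an admissible path therefore behaves as follows.

- It moves linearly in each chamber.
- Once on an attracting wall, it stays there and slides.
- It crosses transversally any wall that is neither attracting nor repelling.
- It cannot reach a repelling wall. If it starts on one, it leaves at once to one of the two sides.

Suppose the path enters $\mathcal C_j$ from wall $j$, so that $q_j>0$. If $p_j>0$, the chamber is an exit. Otherwise the path reaches wall $j+1$, with its radius multiplied by $|q_j/p_j|$. Clockwise motion is symmetric.

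Thus the direction of rotation never reverses, and six complete chamber crossings force $b$ to be rotating.

If $b$ is not rotating, a path from the unit circle reaches the origin, an attracting wall or an exit chamber in bounded time. It then reaches the origin or $N_\delta$ in a time bounded in terms of $\delta$. If $b$ is rotating with $\lambda<1$, the path reaches the origin in bounded time, by summing a geometric series.

So (H) holds unless $b$ is expanding, and Theorem 1 gives Theorem 2(a) and (b).

### Arbitrary initial conditions

In case (b), fix an exit $F$ and let $\pi(z)=P_z(V=v_F)$. This function is continuous by the strong Feller property.

**Lemma 7.** *Let wall $j$ be attracting with $\nu_j<0$. There is $\eta(r_0)$, tending to $0$ as $r_0\to\infty$, such that for all $r\ge r_0$ the process $Z$ started at $re_j$ reaches $[r_0/2,r_0]e_j$ before leaving the star of the wall with probability at least $1-\eta(r_0)$. Moreover, $\lim_{r\to\infty}\pi(re_j)$ exists.*

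*Proof.* Split the local process into cycles. In each cycle, its distance to the line $\mathbb Re_j$ reaches $1$ and returns to $0$. The positions $S_ke_j$ at the ends of the cycles form a random walk.

A cycle has finite mean duration, so its maximal displacement $\Delta$ is integrable. The mean step is negative because $\nu_j<0$. The step has a density, because the tangential noise is independent of the transverse motion.

Let $N=\min\{k:S_k<r_0\}$. The walk is transient, so its expected number of visits to a unit interval is uniformly bounded. Therefore
$$P(\exists k<N:\ \Delta_{k+1}\ge S_k/2)\le C\sum_{i\ge r_0-1}P(\Delta\ge i/2)=:\eta(r_0)\to0 .$$
Off this event, the process stays in the star until the end of cycle $N$, and $S_N\in[r_0/2,r_0]$. In particular,
$$|\pi(re_j)-E\,\pi(S_Ne_j)|\le\eta(r_0).$$

By the renewal theorem for non-arithmetic ladder heights of finite mean [11, Ch. XI], $S_N$ converges in law as $r\to\infty$. So the upper and lower limits of $\pi(re_j)$ differ by at most $2\eta(r_0)$. Let $r_0\to\infty$. ∎

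*Proof of Theorem 2(d).* Lemma 6 and the description of admissible paths identify the limit up to the triple collision time $t^*$. The initial choice on a repelling wall is governed by the one-dimensional result [15, Proposition 2.5]: each side is chosen with probability proportional to its outward drift. If $b$ is expanding, then $t^*=\infty$.

On each of the at most two branches, $t^*$ is deterministic. If it is finite, apply (2) and the Markov property at $t^*$. Every limit point then continues linearly, with the limit of the terminal velocity of $X^\epsilon$. This settles case (a).

In case (b), we must show that the law of the terminal velocity converges on each branch. There are two ways to reach the origin.

*The path slides inward along a wall $j$.* With probability tending to one on this branch, $X^\epsilon$ hits the wall during any fixed subinterval of the sliding period. Otherwise it would move with a chamber drift, and those drifts are transverse to the wall. By the strong Markov property, (1) and Lemma 7, the conditional probability of exit $F$ tends to $\lim_r\pi(re_j)$.

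It follows that $\lim_r\pi(re_i)$ exists for every non-repelling wall $i$. Indeed, the path from $e_i$ either ends by sliding inward or enters an exit. In the second case, Step 2 of §2 shows that the limit is $0$ or $1$.

*The path goes straight to the origin inside its initial chamber.* Then $\Pi x^0=-t^*\beta_j$. The exit time of $X^\epsilon$ from $\mathcal C_j$ tends to $t^*$ in probability. At that time, the component of $\Pi X^\epsilon$ orthogonal to $\beta_j$ is $\sqrt{2\epsilon}(B_{t^*}+o(1))$, where $B$ is a standard Brownian motion.

So each of the two walls is hit first with probability tending to $1/2$, at a distance of order $\sqrt\epsilon\gg\epsilon$ from the origin. Neither wall is repelling, so the preceding limits apply. ∎

### Two counterexamples

Take $b=\Pi b$ with
$$(p_0,q_0)=(-1,1),\quad(p_1,q_1)=(-1,-1),\quad(p_2,q_2)=(1,1),\quad(p_{5-j},q_{5-j})=(q_j,p_j).$$
This drift is symmetric under reflection in the axis $\mathbb Re_0$. Wall $0$ is repelling. Walls $1$ and $5$ are attracting, with $\nu_1=\nu_5=-1/2$. The exits are $\mathcal C_2$ and $\mathcal C_3$.

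Start from $x^0=e_0$. The limit $x$ has $x(1)=e_1$ or $x(1)=e_5$, each with probability $1/2$. In both cases $x(3)=0$, and $x(4)\in\{\beta_2,\beta_3\}$.

Let $\pi(z)=P_z(V=\beta_2)$. By symmetry, $\pi=1/2$ on the axis. A path that stays in the upper half-plane must exit through $\mathcal C_2$. Hence
$$\pi(re_1)=\tfrac12+\tfrac12P_{re_1}(Z\text{ never hits the axis}).$$

The last probability is bounded below as $r\to\infty$. By Lemma 7, with probability at least $1/2$ the process reaches a fixed segment $[r_0/2,r_0]e_1$ without touching the axis. From that segment, by Girsanov's theorem, it has probability bounded below of moving deep into $\mathcal C_2$ in unit time without touching the axis. It then stays in $\mathcal C_2$ forever with probability at least $1/2$.

Consequently,
$$P(x(4)=\beta_2\mid x(1)=e_1)>\tfrac12>P(x(4)=\beta_2\mid x(1)=e_5).$$
Since $x(3)$ is deterministic, $x$ is not Markov. This proves Theorem 3(iii).

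Now replace $q_0$ and $p_5$ by $3$. Then $\nu_1=1/2$, so wall $1$ is an exit, and $\mathcal C_2$ is still an exit. Theorem 2(b) gives Theorem 3(ii). ∎

## 5. Expanding spirals: the limit points

After relabelling the particles, we may assume that $\beta$ belongs to
$$\mathcal S=\Big\{a_j:=-p_j>0,\ \ q_j>0,\ \ \lambda=\prod_j q_j/a_j>1\Big\}\subset\mathbb R^{12}.$$
This open set is connected, since it is a half-space in logarithmic coordinates. Let $L=\Delta+\beta\cdot\nabla$ be the generator of $Z$, where $\Delta$ is now the Laplacian.

Extend the indices periodically to $k\in\mathbb Z$. Define $c_0=1$ and $c_{k+1}=c_ka_k/q_k$, and put
$$H_k(xe_k+ye_{k+1})=c_kx+c_{k+1}y .$$
Then $\beta_k\cdot\nabla H_k=0$, the functions $H_{k-1}$ and $H_k$ agree on wall $k$, and $H_{k+6}=H_k/\lambda$. So
$$\Theta(z)=\log H_k(z)\bmod\log\lambda,\qquad z\in\overline{\mathcal C_k}\setminus\{0\},$$
defines a continuous $\mathbb T$-valued function with $\Theta(rz)=\Theta(z)+\log r$.

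Each level set of $\Theta$ is a single orbit of $\beta$, and it issues from the origin in finite time. Let $\xi_\phi$ be the solution of $\dot\xi=b(\xi)$, $\xi(0)=0$, whose projection leaves the origin at once along $\{\Theta=\phi\}$.

**Lemma 8.** *From every starting point, $\liminf|Z_t|/t>0$ almost surely. Also, $P_0(|Z_t|\le ct)\le Ce^{-ct}$ for some $c,C>0$.*

*Proof.* In polar coordinates $(r,\vartheta)$, the angular component $\beta_\vartheta$ is bounded below by a positive constant. Following an orbit for one turn gives
$$\int_0^{2\pi}\beta_r/\beta_\vartheta\,d\vartheta=\log\lambda>0.$$
So there are a smooth periodic $\psi$ and $c>0$ with $\psi'\le\beta_r/\beta_\vartheta-c$.

For $G_0=re^{-\psi(\vartheta)}$, the quantity $\beta\cdot\nabla G_0$ is bounded below by a positive constant, and $\Delta G_0=O(1/r)$. Thus $LG_0\ge c'>0$ on $\{G_0\ge R\}$ for some $R$.

Let $\varphi$ be smooth and convex, zero on $[0,R]$, with $\varphi'=1$ on $[R+1,\infty)$. Let $G_1$ be smooth and compactly supported, and equal to $e^{Mz\cdot e_0}$ on $\{G_0\le R+1\}$, where $M>\sup|\beta|$.

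For small $\eta>0$, the function $G=\varphi(G_0)+\eta G_1$ has bounded gradient and satisfies $LG\ge c''>0$. Hence
$$G(Z_t)\ge G(Z_0)+c''t+M_t,$$
where $M_t$ is a continuous martingale with $\langle M\rangle_t\le Ct$. The strong law and the exponential inequality for martingales give both claims. ∎

The next estimate is uniform as the $q_j$ become large. We need this uniformity in §6.

**Lemma 9.** *Let $\kappa\in(0,1]$, and suppose that $\kappa\le a_j\le1/\kappa$ and $q_j\ge\kappa$ for all $j$, and that $\lambda\ge1+\kappa$. Then $\Theta_\infty=\lim_t\Theta(Z_t)$ exists almost surely from every starting point. There are $C,\rho_0$ depending only on $\kappa$ such that, if $Z_0=re_k$ and $\rho:=r/q_{k-1}\ge\rho_0$, then*
$$P\big(\operatorname{dist}(\Theta_\infty,\Theta(Z_0))>C\rho^{-1/3}\big)\le C\rho^{-1/3}.$$

*Proof.* All constants depend only on $\kappa$. Put $\eta=\rho^{-1/3}$. Write $Z=xe_k+ye_{k+1}$, and let $w^1,w^2$ be the coordinates of the noise in this basis. By Doob's inequality on dyadic time intervals, with probability at least $1-C\eta$,
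$$|w^i_t|\le(\rho+t)^{2/3}\qquad\text{for all }t\ge0\text{ and }i=1,2 .$$
We work on this event.

*One crossing.* Let $\tau$ be the exit time from the star $\{x>0,\ x+y>0\}$ of wall $k$. Let $\ell_t$ be the time spent in $\mathcal C_{k-1}$, where $y<0$. For $t\le\tau$,
$$x_t=r-a_k(t-\ell_t)+(q_{k-1}-a_{k-1})\ell_t+w^1_t,\qquad y_t=q_k(t-\ell_t)+a_{k-1}\ell_t+w^2_t .$$
Thus $y_t\ge\kappa t-(\rho+t)^{2/3}$. So $y_t>0$ after time $t_1=C\rho^{2/3}$, and both $\ell_t$ and the negative part $y_t^-$ are $O(\rho^{2/3})$.

We have $q_{k-1}\rho^{2/3}=r\eta$ and $\rho^{2/3}\le r\eta/\kappa$. Therefore
$$x_t=r-a_kt+O(r\eta+t^{2/3}).$$
For large $\rho_0$, this gives $t_1<\tau\le Cr$. So the exit occurs through wall $k+1$, and $t^{2/3}=O(r\eta)$ up to time $\tau$.

The two equations now give, for $t\le\tau$,
$$H_k(Z_t)/c_k=x_t+(a_k/q_k)y_t=r(1+O(\eta)).$$
When $y_t<0$ we have $t\le t_1$, and
$$H_{k-1}(Z_t)/c_k=x_t+y_t+(q_{k-1}/a_{k-1})|y_t|=r(1+O(\eta)).$$
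So $\Theta(Z_t)$ stays within $C\eta$ of $\Theta(Z_0)$ on $[0,\tau]$. The new value $\rho'=|Z_\tau|/q_k$ satisfies
$$\rho'=(q_{k-1}/a_k)\,\rho\,(1+O(\eta)).$$

*Iteration.* Each factor $q_{k-1}/a_k$ is at least $\kappa^2$, and six consecutive factors multiply to $\lambda$. For large $\rho_0$, induction shows that after $i$ successful crossings the value of $\rho$ is at least
$$\tfrac12\kappa^{10}(1+\kappa)^{i/12}\rho .$$
So the failure probabilities and the phase errors both sum to $O(\rho^{-1/3})$. With probability at least $1-C\rho^{-1/3}$, the phase converges and obeys the stated bound.

Finally, $Z$ cannot stay in a chamber forever, since $p_j<0$. By Lemma 8 it therefore hits walls at arbitrarily large radii. The strong Markov property gives almost sure convergence from every starting point. ∎

**Subsequential limits.** By translation, take $x^0=0$ and $X_0=0$. Let $\epsilon_k\to0$ with $\log\epsilon_k\to\phi$ in $\mathbb T$. Since $W_t=o(t)$, the paths $\epsilon_kX_{t/\epsilon_k}$ are almost surely relatively compact, and each limit point $x$ satisfies property 1 of admissibility.

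By Lemmas 8 and 9, for all $t>0$ we have $\Pi x(t)\ne0$ and $\Theta(\Pi x(t))=\Theta_\infty+\phi$. The angular velocity is positive, so $x$ meets the walls only at isolated positive times. Hence $x=\xi_{\Theta_\infty+\phi}$. With (1), this proves the first assertion of Theorem 2(c).

The phase can be read off from the path. So **$X^\epsilon$ converges in law if and only if $\Theta_\infty$ is uniform on $\mathbb T$ under $P_0$.**

## 6. The phase is almost never uniform

We find one drift with a non-uniform phase, and then use analyticity in the drift.

**Lemma 10.** *Let $a_j=1$ for all $j$, let $q_0=K$, and let $q_j=1$ for $j\ne0$. For large $K$, $\Theta_\infty$ is not uniform under $P_0$.*

*Proof.* Here $\lambda=K$, and Lemma 9 applies with $\kappa=1$ for all $K\ge2$. Fix $R\ge5$ with $R-1\ge\rho_0$ and $C(R-1)^{-1/3}\le1/2$.

Write $Z=xe_0+ye_1$. Throughout the plane, the drift of $x$ lies in $[-1,1]$ and the drift of $y$ lies in $[-1,K]$. The drift of $y$ equals $K$ in $\mathcal C_0$. Consider the noise event
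$$w^1_t>t\ \text{ on }[1,R],\qquad w^1_{R+1}<-(R+1),\qquad t<w^2_t<2R\ \text{ on }[1,R+1].$$
Its probability $\pi_0>0$ does not depend on $K$.

On this event, $Z\in\mathcal C_0$ during $[1,R]$. The first zero $S$ of $x$ after time $R$ satisfies $S<R+1$, and
$$K(R-1)\le y_S\le K(3R+1).$$
So $Z_S$ is on wall $1$, with $\rho=y_S/K\in[R-1,3R+1]$ and $\Theta(Z_S)=\log\rho$.

Apply Lemma 9 at time $S$. With probability at least $\pi_0/2$, $\Theta_\infty$ lies in a fixed arc of length at most $1+\log4<3$. Under the uniform law, this arc has probability at most $3/\log K$, which is smaller for large $K$. ∎

**Proposition 11.** *Each point of $\mathcal S$ has a ball around it on which there is a family of real-analytic functions with the following property: $\Theta_\infty$ is uniform under $P_0^\beta$ if and only if all these functions vanish at $\beta$.*

*Proof.* We construct a function $u$ that behaves like a function of $\Theta$ at infinity, and for which $Lu$ decays exponentially. The decay permits analytic continuation through Girsanov's formula. Dot products of complex vectors are bilinear.

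**Step 1: exponential solutions.** Given $s_0=s$, we seek vectors $\theta_k$, $k\ge0$, with
$$\theta_k\cdot e_k=-s_k,\qquad\theta_k\cdot e_{k+1}=-s_{k+1},\qquad\theta_k\cdot\theta_k+\beta_k\cdot\theta_k=0 .$$
The last equation says that $Le^{\theta_k\cdot z}=0$ in $\mathcal C_k$. It reads
$$\tfrac43(s_k^2-s_ks_{k+1}+s_{k+1}^2)+a_ks_k-q_ks_{k+1}=0 .$$
The implicit function theorem gives a solution
$$s_{k+1}=(a_k/q_k)\,s_k\,(1+O(s_k)),$$
holomorphic in $(s_k,\beta)$. Six consecutive steps have derivative $1/\lambda$ at $0$.

Hence there are a complex ball $\mathcal B$ around the given point, and numbers $\bar s>0$ and $\alpha<1$, such that $|s_k|\le C\alpha^ks$ for all $\beta\in\mathcal B$ and $s\in(0,\bar s)$. Moreover,
$$s_k=h(s)\,c_k\,(1+O(\alpha^k)),\qquad h(s)=\lim_k s_k/c_k=s(1+O(s)).\tag{5}$$
The function $h$ is holomorphic in $\beta$ and continuous in $s$. For real $\beta$, all $s_k$ and $h(s)$ are positive. Below we shrink $\mathcal B$ and $\bar s$ finitely many times, independently of $s$.

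**Step 2: gluing across the walls.** Let $n_k$ be the unit normal to wall $k$ pointing into $\mathcal C_k$, and put $\gamma_k=(2\theta_k+\beta_k)\cdot n_k$. Then $\operatorname{Re}\gamma_k$ is bounded below by a positive constant, and $e^{(\theta_k-\gamma_kn_k)\cdot z}$ is also annihilated by $L$ in $\mathcal C_k$.

Define amplitudes by
$$A_k=A_{k-1}\Big(1-\frac{(\theta_k-\theta_{k-1})\cdot n_k}{\gamma_k}\Big),\qquad\lim_{k\to\infty}A_k=1 .$$
The infinite product converges uniformly. So the $A_k$ are holomorphic in $\beta$, and $A_k=1+O(\alpha^k)$.

Let $\chi_k=\chi_{k+6}$ be a smooth function of the angle on $\overline{\mathcal C_k}$, equal to $1$ near wall $k$ and to $0$ near wall $k+1$. On $\overline{\mathcal C_k}\setminus\{0\}$, set
$$u^s_0=(1-\chi_0)A_0e^{\theta_0\cdot z},$$
$$u^s_k=A_ke^{\theta_k\cdot z}+\chi_k\,(A_{k-1}-A_k)\,e^{(\theta_k-\gamma_kn_k)\cdot z}\qquad(k\ge1).$$
On wall $k$, the functions $u^s_{k-1}$ and $u^s_k$ have the same values. By the recursion for $A_k$, they also have the same normal derivative. The function $u_0^s$ vanishes near wall $0$.

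Let $\chi$ be a smooth radial function, equal to $0$ for $|z|\le1$ and to $1$ for $|z|\ge2$. For $s,s'\in(0,\bar s)$, define
$$u=\chi\sum_{k\ge0,\ k\equiv j\ (\mathrm{mod}\ 6)}(u_k^s-u_k^{s'})\qquad\text{on }\overline{\mathcal C_j}.$$
On compact subsets of $\overline{\mathcal C_j}\setminus\{0\}$, the terms are $O(\alpha^k)$ in $C^2$. So $u$ is $C^1$ on the plane, with locally bounded second derivatives.

Put $\mathcal R_\beta=Lu$. For each $z$ off the walls, $\mathcal R_\beta(z)$ is holomorphic in $\beta$. For $|z|\ge2$, it contains only terms involving derivatives of the $\chi_k$. These terms decay exponentially:

- On the support of those derivatives, $n_k\cdot z\ge c|z|$. Since $\theta_k$ is small, $|e^{(\theta_k-\gamma_kn_k)\cdot z}|\le e^{-c'|z|}$ there.
- On $\overline{\mathcal C_0}$, $|e^{\theta_0\cdot z}|\le e^{-c's|z|}$, since $\operatorname{Re}s_0$ and $\operatorname{Re}s_1$ are at least $cs$.

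Since $\sum_k|A_{k-1}-A_k|<\infty$, there are $C,\delta>0$, depending on $s,s'$, with
$$|\mathcal R_\beta(z)|\le Ce^{-\delta|z|}\qquad\text{for all }\beta\in\mathcal B.\tag{6}$$

**Step 3: behaviour at infinity.** Let $\beta$ be real, and put $h=h(s)$ and $h'=h(s')$. By (5),
$$-\theta_k\cdot z=hH_k(z)(1+O(\alpha^k))$$
uniformly on $\overline{\mathcal C_k}$. Thus $|u^s_k-e^{-hH_k}|\le C\alpha^k$ there. For fixed $k$, both $u_k^s$ and $e^{-hH_k}$ tend to $0$ as $|z|\to\infty$.

Dominated convergence and $H_{k+6}=H_k/\lambda$ now give $u(z)-\Psi(\Theta(z))\to0$ as $|z|\to\infty$, where
$$\Psi(\phi)=\sum_{m\in\mathbb Z}\big(\exp(-h\lambda^me^\phi)-\exp(-h'\lambda^me^\phi)\big).$$
The added terms, which correspond to $k<0$, contribute $o(1)$. In particular, $u$ is bounded.

Itô's formula holds for functions with locally bounded second weak derivatives [16, §2.10]. Since $u(0)=0$, it gives $E_0^\beta u(Z_t)=\int_0^tE_0^\beta\mathcal R_\beta(Z_r)\,dr$. Let $t\to\infty$, using (6) and Lemmas 8 and 9:
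$$E_0^\beta\,\Psi(\Theta_\infty)=\int_0^\infty E_0^\beta\,\mathcal R_\beta(Z_t)\,dt.\tag{7}$$

**Step 4: analyticity.** Fix a real point $\beta^1\in\mathcal B$. Let $B$ be the Brownian motion driving $Z$ under $P_0^{\beta^1}$, and put $d_t=(\beta-\beta^1)(Z_t)$. By Girsanov's theorem, the right side of (7) equals
$$\int_0^\infty E_0^{\beta^1}\big[\mathcal R_\beta(Z_t)M_t(\beta)\big]\,dt,\qquad M_t(\beta)=\exp\Big(\frac1{\sqrt2}\int_0^td_r\cdot dB_r-\frac14\int_0^td_r\cdot d_r\,dr\Big).$$

The expression inside the expectation is holomorphic in $\beta\in\mathcal B$. For complex $\beta$,
$$\|M_t(\beta)\|_2\le e^{C|\beta-\beta^1|^2t}.$$
By (6) and Lemma 8, $\|\mathcal R_\beta(Z_t)\|_2\le Ce^{-ct}$ under $P_0^{\beta^1}$.

So the integral converges absolutely and uniformly on a complex neighbourhood of $\beta^1$. It is holomorphic there, by the theorems of Fubini and Morera. Since $\beta^1$ was arbitrary,
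$$J_{s,s'}(\beta):=E_0^\beta\Psi(\Theta_\infty)-\frac{\log(h'/h)}{\log\lambda}$$
is real-analytic on the whole real ball $\mathcal B\cap\mathbb R^{12}$.

**Step 5: these functions detect uniformity.** Put $\omega_l=2\pi l/\log\lambda$. We use the classical Mellin computation for harmonic sums [12]. The $l$-th Fourier coefficient of $\Psi$ is
$$\frac1{\log\lambda}\int_0^\infty(e^{-ht}-e^{-h't})\,t^{-i\omega_l}\,\frac{dt}t .$$
For $l=0$ this equals $\log(h'/h)/\log\lambda$. For $l\neq0$ it equals $\Gamma(-i\omega_l)(h^{i\omega_l}-h'^{\,i\omega_l})/\log\lambda$. The coefficients decay exponentially, so
$$J_{s,s'}(\beta)=\frac1{\log\lambda}\sum_{l\ne0}\Gamma(-i\omega_l)\big(h(s)^{i\omega_l}-h(s')^{i\omega_l}\big)\,E_0^\beta e^{i\omega_l\Theta_\infty}.$$

If $\Theta_\infty$ is uniform, all the $J_{s,s'}$ vanish. Conversely, suppose they all vanish. As $s$ varies, $\log h(s)$ covers a half-line. So the Fourier series
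$$\sum_{l\ne0}\Gamma(-i\omega_l)\,E_0^\beta[e^{i\omega_l\Theta_\infty}]\,e^{i\omega_l\phi}$$
is constant in $\phi$. Since $\Gamma$ has no zeros, $E_0^\beta e^{i\omega_l\Theta_\infty}=0$ for every $l\neq0$, and $\Theta_\infty$ is uniform. ∎

*End of the proof of Theorem 2(c).* Let $\mathcal U\subset\mathcal S$ be the set of drifts with uniform phase. By Proposition 11, it is relatively closed.

The zero set of a nonzero real-analytic function on a ball is null. So each point of $\mathcal S$ has a neighbourhood that either lies in $\mathcal U$ or meets $\mathcal U$ in a null set. These two alternatives define disjoint open sets that cover $\mathcal S$. The second is nonempty by Lemma 10. Since $\mathcal S$ is connected, $\mathcal U$ is null. ∎

## 7. Proof of Theorem 3(i)

Fix a three-particle drift as in Lemma 10, and choose $l\ne0$ with $E_0e^{i\omega_l\Theta_\infty}\ne0$. For $n\ge3$, define $b^*$ as follows. Particles $1,2,3$ follow this drift according to their relative order. Particle $i\ge4$ has constant drift $iM$, with $M$ large. Here $Z$ denotes the centred position of the first three particles.

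For $b$ near $b^*$, the differences $X_4-X_j$ ($j\le3$) and $X_{i+1}-X_i$ ($i\ge4$) have drift at least $1$. The probability that all of them stay positive after time $t_0$ tends to $1$ as $t_0\to\infty$, uniformly in $b$.

While they are positive, $Z$ is a three-particle process whose drift is expanding and depends continuously on $b$. By Lemmas 8 and 9, $Z$ escapes linearly and its phase $\Theta^b(Z_t)$ has a limit $\Theta^b_\infty$. Put
$$\widehat\mu(b)=E_0^b\,e^{i\omega_l(b)\Theta^b_\infty}.$$

We show that $\widehat\mu$ is continuous at $b^*$. Let $S$ be the first time after $t_0$ at which $Z$ is on a wall at radius at least $R$. Given $\eta>0$, Lemma 9 lets us choose $t_0$ and $R$ so that, uniformly for $b$ near $b^*$,
$$P^b_0\big(S<\infty,\ \operatorname{dist}(\Theta^b_\infty,\Theta^b(Z_S))>\eta\big)\le\eta .$$
Choose $t_1$ with $P_0^{b^*}(S>t_1)<\eta$. By Girsanov's theorem, the law of $X$ on $[0,t_1]$ is continuous in $b$ in total variation. So, near $b^*$, $\widehat\mu(b)$ is within $O(\eta)$ of
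$$E_0^b\big[e^{i\omega_l(b)\Theta^b(Z_S)};\ S\le t_1\big],$$
which is continuous in $b$. This proves continuity at $b^*$.

Hence $\widehat\mu\ne0$ on a neighbourhood of $b^*$. For $b$ in this neighbourhood and $t>0$,
$$E_0^b\exp\big(i\omega_l\Theta^b(\epsilon Z_{t/\epsilon})\big)=\epsilon^{i\omega_l}\big(\widehat\mu(b)+o(1)\big),$$
which has no limit as $\epsilon\to0$. The test function is bounded and continuous away from the origin. By linear escape, no limit law of $\epsilon Z_{t/\epsilon}$ charges the origin. So $X^\epsilon_t$ does not converge in law.

Up to a vanishing noise, $X^\epsilon_t$ is a linear function of the occupation times of the chambers. Their joint law therefore does not converge either, which disproves (C1). ∎
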